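\documentclass[reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmb}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\supp}{\operatorname{supp}}

\title[Resonances determine a steplike potential]
{Resonances determine a steplike potential: sharp inverse and forward results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real potential equal to constants $V_+\neq V_-$ near
$\pm\infty$ is determined up to translation by its resonances, with no further
hypothesis. This remains true if the limits are approached at the rate
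$e^{-\mu|x|^{3/2}}$ for every $\mu$, and it fails for each fixed $\mu$. We
also describe all resonance sets of smooth potentials that are constant near
$\pm\infty$, and show that the counting function on a single mixed sheet need
not have asymptotics.
\end{abstract}
\maketitle

\section{Introduction}

Fix real numbers $V_+<V_-$, and let $V_0$ be the step function equal to $V_\pm$
for $\pm x>0$. We consider $-\frac{d^2}{dx^2}+V$, where $V$ is real and
$\int|V-V_0|e^{y|x|}dx<\infty$ for all $y$. The kernel of its resolvent
continues meromorphically to the Riemann surface $\hat Z$ of the two functions
$r_\pm(z)=(z-V_\pm)^{1/2}$. The poles are the resonances. We denote the set of
them by $\mcr$, always counting multiplicity, and write $\Pi:\hat Z\to\C$ for
the projection.

We label the four sheets $\hat Z_{++},\hat Z_{+-},\hat Z_{-+},\hat Z_{--}$ by
the signs of $\Im r_+$ and $\Im r_-$, so that $\hat Z_{++}$ is the physical
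sheet. The two mixed sheets, together with the rays along which they are
joined, make up the region
$$\hat Z_{\mix}=\{|r_++r_-|<|r_+-r_-|\}.$$
Let $N_\bullet(r)$ be the number of resonances $z\in\hat Z_\bullet$ with
$|\Pi(z)|\le r^2$.

Christiansen \cite{ch} studied these resonances for bounded $V$ with $V'$
compactly supported. If $[a,b]$ is the convex hull of $\supp V'$, then by
\cite[Theorems 1.1 and 1.3]{ch}
\begin{equation}\label{eq:count}
N_{--}(r)=\frac2\pi(b-a)r+o(r),\qquad N_{\mix}(r)=\frac2\pi(b-a)r+o(r).
\end{equation}
By \cite[Theorem 5.1]{ch}, $\mcr$ and $V_\pm$ determine such a $V$ up to
translation under any one of three conditions: there is a resonance over $V_+$;
$V$ is known to be a step plus an absolutely continuous function; or a certain
ratio of transmission coefficients at $V_+$ is positive. The general case was
left open, and we know of no later work that settles it. We show that no
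condition is needed.

\begin{thm}\label{thm:unique}
Let $V$ and $\tilde V$ be real, locally integrable, and equal to $V_\pm$ near
$\pm\infty$. If they have the same resonances, then $\tilde V$ is a translate
of $V$.
\end{thm}

Compact support is not needed either, and we can say exactly what replaces it.
For $p>1$ and $\mu>0$ set
$$\mcv_{p,\mu}=\Big\{V\text{ real}:\int|V-V_0|e^{\mu|x|^p}dx<\infty\Big\},
\qquad \mcv_p=\bigcup_{\mu>0}\mcv_{p,\mu}.$$
Our main result, which contains Theorem \ref{thm:unique}, is

\begin{thm}\label{thm:main}
Let $1<s\le p$.
\begin{enumerate}
\item[(i)] Suppose $\frac1p+\frac1{2s}<1$. If $V\in\mcv_p$ and
$\tilde V\in\mcv_s$ have the same resonances, then $\tilde V$ is a translate of
$V$. This also holds when $\frac1p+\frac1{2s}=1$, provided
$V\in\mcv_{p,\mu}$ for every $\mu$.
\item[(ii)] Suppose $\frac1p+\frac1{2s}\ge1$. For every $\mu>0$ there are
smooth $V\in\mcv_{p,\mu}$ and $\tilde V\in\mcv_{s,\mu}$ which have the same
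resonances and are not translates of each other.
\end{enumerate}
\end{thm}

Thus uniqueness holds within $\mcv_p$ if and only if $p>3/2$, and a potential
with Gaussian decay is determined within $\bigcup_{s>1}\mcv_s$. The obstruction
in (ii) comes from the Korteweg--de Vries flow, which multiplies the Wronskian
of the Jost solutions by a function without zeros; see \cite[Section 3]{emt}.
The exponent $3/2$ is familiar from unique continuation for that equation
\cite{ekpv}, although we do not use those results.

The next two theorems reduce the data. The first shows that $V_\pm$ need not be
given.

\begin{thm}\label{thm:limits}
Let $p>2$, and let $V$ and $\tilde V$ be of class $\mcv_p$ with limits
$V_+<V_-$ and $\tilde V_+<\tilde V_-$ respectively. If
$\Pi(\mcr)=\Pi(\tilde\mcr)$, with multiplicity, then $\tilde V_\pm=V_\pm$,
unless both potentials are pure steps and have no resonances.
\end{thm}

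The second shows that, of the resonances counted by $N_{--}$, at most one is
needed.

\begin{thm}\label{thm:half}
Let $p>2$. Suppose $V,\tilde V\in\mcv_p$ have the same resonances in
$\hat Z_{\mix}$ and in the closure of the physical sheet, and share at least
one resonance outside $\hat Z_{\mix}$. Then $\tilde V$ is a translate of $V$.
The last hypothesis cannot be omitted.
\end{thm}

In Theorem \ref{thm:char} we describe all the sets which occur as $\mcr$ for
smooth $V$ with $V'$ compactly supported. This has consequences for the forward
problem. For a step plus an absolutely continuous function,
\cite[Theorem 1.2]{ch} gives asymptotics for $N_{+-}$ and $N_{-+}$ separately,
and the author doubted that such a formula exists in general. We confirm this:
every pair of lower and upper densities allowed by \eqref{eq:count} occurs. We
also show that the remainders in \eqref{eq:count} are optimal.

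\begin{thm}\label{thm:forward}
Let $a<b$, and consider smooth $V$ for which the convex hull of $\supp V'$ is
$[a,b]$.
\begin{enumerate}
\item[(i)] For any $0\le\alpha\le\beta\le1$ there is such a $V$ with
$$\liminf_{r\to\infty}\frac{\pi N_{+-}(r)}{2(b-a)r}=\alpha,\qquad
\limsup_{r\to\infty}\frac{\pi N_{+-}(r)}{2(b-a)r}=\beta.$$
The sets $\Pi(\mcr)$ and $\mcr\setminus\hat Z_{\mix}$ can be taken independent
of $\alpha$ and $\beta$.
\item[(ii)] For any positive function $\delta(r)\to0$ there is such a $V$ for
which neither remainder in \eqref{eq:count} is $O(r\delta(r))$.
\end{enumerate}
\end{thm}

When $V_+=V_-$ the analogue of Theorem \ref{thm:unique} is false. Zworski
\cite{zw} treated even potentials, and Korotyaev \cite{k2} described the
compactly supported potentials with given resonances; they differ by
reflections of zeros of the reflection coefficient. We borrow that device for
Theorem \ref{thm:forward}(i), and the sign condition in Theorem \ref{thm:char}
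has a counterpart in \cite{k2}. The closest analogue of Theorem
\ref{thm:unique} is that the zeros and poles of a reflection coefficient
determine a compactly supported potential without half-bound state up to
translation; see \cite{bl}. For the half-line, see \cite{bkw,k1} on uniqueness
and \cite{k1,bg} on prescribing resonances.

Like \cite{ch,k2,zw}, we recover a function from its zeros. In \cite{ch} this
is done for products of scattering coefficients which are single-valued in
$r_+$ or in $r_-$, and one real constant remains undetermined. We use instead
the coordinate $r_++r_-$, which is standard in two-channel scattering
\cite{kato} and identifies $\hat Z$ with $\C^*=\C\setminus\{0\}$. There the
Wronskian itself can be factored.

Throughout, $p'=p/(p-1)$, and a tilde marks an object associated with
$\tilde V$.

\section{Two lemmas from complex analysis}

The first lemma separates the behaviour of a function on $\C^*$ at its two
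ends.

\begin{lemma}\label{l:factor}
A holomorphic function $F\not\equiv0$ on $\C^*$ has a unique factorization
\begin{equation}\label{eq:factor}
F(w)=f(w)g(1/w),\qquad f(w)=w^mf_1(w),\quad m\in\mathbb Z,
\end{equation}
in which $f_1$ is entire without zeros in the open unit disc, $g$ is entire
without zeros in the closed unit disc, and $g(0)=1$. As $w\to\infty$,
\begin{equation}\label{eq:ends}
f(w)=(1+o(1))F(w),\qquad g(w)=\big(f_1(0)^{-1}+o(1)\big)w^mF(1/w).
\end{equation}
\end{lemma}

\begin{proof}
Divide $F$ by a Weierstrass product in $w$ formed with its zeros in $|w|\ge1$,
and by one in $1/w$ formed with the remaining zeros. The quotient is
$w^me^{H(w)}$ with $H$ holomorphic on $\C^*$. Splitting the Laurent series of
$H$ gives \eqref{eq:factor}. The integer $m$ is the winding number of $F$ on
circles of radius slightly less than $1$, so uniqueness follows from
Liouville's theorem. Finally, \eqref{eq:ends} is immediate from
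\eqref{eq:factor}.
\end{proof}

Let $M_g(r)=\max_{|\zeta|=r}|g(\zeta)|$. We use the following consequence of
\cite[Chapter I, Theorem 11]{levin}. There is an absolute constant $c_0$ such
that, for $g$ entire with $g(0)=1$ and for every $R>0$,
\begin{equation}\label{eq:minmod}
\min_{|\zeta|=r}\log|g(\zeta)|\ge-c_0\log M_g(2eR)\quad\text{for some }
r\in[R/2,R].
\end{equation}

\begin{lemma}\label{l:growth}
Let $s>1$, let $g$ be entire with $g(0)=1$, and let $Q$ be a real polynomial of
degree $n\ge3$. Suppose that
$$\log|g(\zeta)e^{iQ(\zeta)}|\le C\log|\zeta|+C|\Im\zeta|^{s'},\qquad
|\zeta|\ge2.$$
Then $\liminf_{r\to\infty}r^{-\min(3,2s)}\log M_g(r)>0$.
\end{lemma}

\begin{proof}
Let $c_n$ be the leading coefficient of $Q$ and put $\theta=\min(1,2s-2)$. Then
$2+\theta=\min(3,2s)$ and $\theta s'\le2+\theta$. Take the point $\zeta=\xi+iy$
with $|\zeta|=r$, $\xi>0$, $|y|=\epsilon r^\theta$ and $c_ny<0$. If $\epsilon$
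is small and $r$ is large, then $\Re Q'/c_n\ge r^{n-1}$ on the segment from
$\xi$ to $\zeta$. Hence $\Im Q(\zeta)\le-|c_n|\epsilon r^{2+\theta}$, and
$$\log|g(\zeta)|\le C\log r+(C\epsilon^{s'}-|c_n|\epsilon)r^{2+\theta}.$$
Since $s'>1$, we may fix $\epsilon$ so that the last coefficient is negative.
Now apply \eqref{eq:minmod}.
\end{proof}

\section{Scattering theory on the punctured plane}\label{s:scat}

By adding a constant to $V$ and rescaling $x$, we assume from now on that
$V_+=0$ and $V_-=1$, unless we say otherwise. The function $w=r_++r_-$ maps
$\hat Z$ biholomorphically onto $\C^*$, and
$$k:=r_+=\tfrac12(w+w^{-1}),\qquad q:=r_-=\tfrac12(w-w^{-1}),\qquad z=k^2.$$
The physical sheet is $P=\{|w|>1,\ \Im w>0\}$. We have $\hat Z_{--}=-P$,
$\hat Z_{\mix}=\{0<|w|<1\}$ and $\hat Z_{+-}=\{|w|<1,\ \Im w<0\}$. The map
$w\mapsto1/w$ changes the sign of $q$ only, and $w\mapsto-1/w$ that of $k$
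only.

Let $\psi_\pm(x,r_\pm)$ be the solution of $-\psi''+V\psi=z\psi$ which is
asymptotic to $e^{\pm ir_\pm x}$ at $\pm\infty$, with error smaller than any
exponential. It is entire in $r_\pm$. With $[\phi,\psi]=\phi\psi'-\phi'\psi$,
we define the Jost function $F$ on $\C^*$ by
$$iF(w)=W(w)=[\psi_-(\cdot,q),\psi_+(\cdot,k)].$$
The resolvent kernel is $i\psi_-(x)\psi_+(x')/F$ for $x<x'$. So the resonances
are the zeros of $F$, with multiplicity; compare \cite[Proposition 4.2]{ch}.
For $V=V_0$ we have $F(w)=w$. Since $k-q=1/w$,
\begin{equation}\label{eq:translate}
V(\cdot-x_0)\quad\text{has Jost function}\quad e^{ix_0/w}F(w).
\end{equation}

Because $V$ is real,
\begin{equation}\label{eq:sym}
\overline{F(w)}=-F(-\bar w).
\end{equation}
Expanding $\psi_-$ in the basis $\psi_+(\cdot,\pm k)$ gives
\begin{equation}\label{eq:expand}
2k\,\psi_-(x,q)=F(w)\psi_+(x,-k)-F(-1/w)\psi_+(x,k).
\end{equation}
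Taking the Wronskian with $\psi_-(\cdot,-q)$, we find
$F(1/w)F(-1/w)-F(w)F(-w)=4kq$. Equivalently,
\begin{equation}\label{eq:G}
G(u)-G(1/u)=u-1/u,\qquad\text{where }G(w^2)=-F(w)F(-w).
\end{equation}
Note that $G(w^2)=|F(w)|^2$ for real $w$.

\begin{lemma}\label{l:est}
We have $F(w)=w+O(1)$ on $\overline P$, and $F(1/w)\to0$ as $w\to\pm\infty$.
For fixed $x$, the functions $e^{\mp ir_\pm x}\psi_\pm$ are bounded on
$\overline P$. If $V\in\mcv_{p,\mu}$, then
\begin{equation}\label{eq:growth}
|F(w)|+|F(1/w)|\le C|w|\exp\big(C_{p,\mu}|\Im w|^{p'}\big),\qquad|w|\ge1,
\end{equation}
where $C_{p,\mu}\to0$ as $\mu\to\infty$. If $V'$ has compact support, the right
side can be replaced by $C|w|e^{C|\Im w|}$.
\end{lemma}

\begin{proof}
Put $m_\pm=e^{\mp ir_\pm x}\psi_\pm$ and
$I(y)=1+\int(1+|x|)e^{2y|x|}|V-V_0|dx$. Then
$$m_+(x)=1+\int_x^\infty\frac{e^{2ik(x'-x)}-1}{2ik}V(x')m_+(x')dx',\qquad
m_+'(0)=-\int_0^\infty e^{2ikx}Vm_+dx.$$
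If $y\ge0$ and $\Im k\ge-y$, the fraction is at most
$\min(x'-x,|k|^{-1})e^{2y(x'-x)}$ in modulus. On iteration the exponentials
telescope, and we obtain for $x\ge0$
$$|m_+(x)-1|\le\frac{Ce^{-2yx}I(y)}{1+|k|},\qquad|m_+'(0)|\le CI(y).$$
With $y=0$, the same iteration bounds $m_+(x)$ for any fixed $x$. The estimates
for $m_-$ are analogous. At $x=0$ we have
$$F=wm_+m_--i(m_-m_+'-m_-'m_+).$$
The first two assertions follow, the second by the Riemann--Lebesgue lemma. For
the growth bounds, note that $|\Im k|,|\Im q|\le|\Im w|$ when $|w|\ge1$, and
estimate $I(y)$ by Young's inequality.
\end{proof}

From now on $f$ and $g$ denote the factors of $F$ in \eqref{eq:factor}. By
\eqref{eq:sym} and uniqueness, $\overline{g(\zeta)}=g(-\bar\zeta)$ and
$\overline{f(w)}=-f(-\bar w)$. Define $A$ and $B$ by
\begin{equation}\label{eq:AB}
A(w^2)=-f(w)f(-w),\qquad B(\zeta^2)=g(\zeta)g(-\zeta).
\end{equation}
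Then $G(u)=A(u)B(1/u)$, and \eqref{eq:G} becomes
\begin{equation}\label{eq:ABid}
\frac{A(u)}{B(u)}-\frac{A(1/u)}{B(1/u)}=\frac{u-1/u}{B(u)B(1/u)}.
\end{equation}

\begin{lemma}\label{l:zeros}
The zeros of $F$ in $\overline P$ are simple, finite in number, and lie on
$i[1,\infty)$. On $\partial P\cup(-\partial P)$ there is at most one zero. The
functions $f$ and $A$ are entire. For given $B$, two entire solutions $A$ of
\eqref{eq:ABid} differ by a constant multiple of $B$.
\end{lemma}

\begin{proof}
The zeros in $P$ correspond to the negative eigenvalues. At each of them the
standard identity
\begin{equation}\label{eq:Wdot}
\frac{dW}{dz}=\int\psi_-\psi_+\,dx
\end{equation}
shows that the zero is simple. By \eqref{eq:G}, $G(u)>0$ for $u>1$, and
$\Im G(u)=\Im u$ for $|u|=1$. Also $G(1)>0$, since otherwise $F(\pm1)=0$ and
\eqref{eq:expand} would give $\psi_-\equiv0$. Differentiating \eqref{eq:G}
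gives $G'(-1)=1$. Thus the only possible zero of $G$ on
$\{|u|=1\}\cup[1,\infty)$ is a simple one at $-1$. With Lemma \ref{l:est}, this
proves the first two assertions.

Choose $\delta>0$ so that $G$ has no zeros in $1-\delta\le|u|<1$. Then $m$ is
the winding number of $G$ on $|u|=1-\delta$. For small $\epsilon>0$ the
function $G+\epsilon$ has the same winding number there. It has no zeros in
$1-\delta\le|u|\le1$, because a zero at $-1$ moves to
$-1-\epsilon+O(\epsilon^2)$. On the unit circle $G+\epsilon$ has imaginary part
$\Im u$, and it is positive at $u=1$. Hence $m\in\{0,1\}$, and $f$ and $A$ are
entire.

Finally, the difference of two solutions of \eqref{eq:ABid}, divided by $B$, is
holomorphic on the closed unit disc and invariant under $u\mapsto1/u$. It is
therefore constant.
\end{proof}

The next lemma can be deduced from \cite{ck}. We give a direct proof, modelled
on \cite{ben}.

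\begin{lemma}\label{l:FV}
If $\tilde F=F$, then $\tilde V=V$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{eq:expand},
$$\frac{\psi_+(x,k)\tilde\psi_-(x,q)-\tilde\psi_+(x,k)\psi_-(x,q)}{F(w)}
=\frac{\psi_+(x,k)\tilde\psi_+(x,-k)-\tilde\psi_+(x,k)\psi_+(x,-k)}{2k}.$$
The right side is an entire function of $z=k^2$. The left side tends to $0$ as
$w\to\infty$ in $\overline P$, by Lemma \ref{l:est}, and $\Pi(\overline P)=\C$.
So both sides vanish. Now fix $w$ with $F(w)\ne0$. Off a discrete set of $x$ we
have $\psi_+/\psi_-=\tilde\psi_+/\tilde\psi_-$, and differentiation gives
$F/\psi_-^2=F/\tilde\psi_-^2$. Thus $\tilde\psi_-=\pm\psi_-$ locally, and the
potentials agree.
\end{proof}

We shall also need the familiar fact that a smooth potential reflects very
little at high energy.

\begin{lemma}\label{l:smooth}
If $V'\in C_c^\infty(\R)$, then $F(1/w)=O(|w|^{-N})$ as $w\to\pm\infty$, for
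every $N$.
\end{lemma}

\begin{proof}
Let $\supp V'\subset[a,b]$. By \eqref{eq:sym} it suffices to let $w\to+\infty$.
Put $y_0=i(k^2-V)^{1/2}$ and $y_{n+1}=i(k^2-V+y_n')^{1/2}$. By induction,
$y_n-y_{n-1}$ is supported in $[a,b]$ and is $O(k^{-n-1})$ with all its
derivatives. Hence $\phi=\exp(ikb+\int_b^xy_n)$ is bounded, equals $e^{ikx}$
for $x\ge b$, and is a multiple of $e^{iqx}$ for $x\le a$. It satisfies
$\phi''=(V-k^2+y_n'-y_{n-1}')\phi$. The Wronskian $[\psi_-(\cdot,-q),\phi]$
therefore vanishes at $a$, equals $iF(1/w)$ at $b$, and has derivative
$O(k^{-n-1})$.
\end{proof}

\section{Inverse results}

We first determine how much of $F$ is fixed by its zeros.

\begin{prop}\label{p:phase}
Suppose $V,\tilde V\in\mcv_s$ for some $s>1$, and $\tilde\mcr=\mcr$. Then
$\tilde f=f$ and $\tilde g=ge^{iQ}$, where $Q$ is a real odd polynomial.
\end{prop}

\begin{proof}
By \eqref{eq:ends} and \eqref{eq:growth}, the four factors have finite order.
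Hadamard's theorem gives $\tilde f=w^le^{H}f$ and $\tilde g=e^{iQ}g$, with
$l\in\mathbb Z$ and polynomials $H$, $Q$ such that $Q(0)=0$. As $w\to+\infty$,
both $f(w)/w$ and $\tilde f(w)/w$ tend to $1$. So $l\log w+H(w)$ converges to a
point of $2\pi i\mathbb Z$. This forces $l=0$ and $e^H\equiv1$.

Define a polynomial $S$ by $S(\zeta^2)=iQ(\zeta)+iQ(-\zeta)$. Then $S(0)=0$ and
$\tilde G(u)=G(u)e^{S(1/u)}$. Since $G$ and $\tilde G$ both satisfy
\eqref{eq:G},
$$G(1/u)\big(e^{S(1/u)}-e^{S(u)}\big)=(u-1/u)\big(1-e^{S(1/u)}\big).$$
Suppose $S\not\equiv0$. Then $S(u)-S(1/u)$ has a pole at infinity, so it takes
values in $2\pi i\mathbb Z$ at arbitrarily large $u$. The left side vanishes at
these points. The right side has no large zeros, because $S(1/u)$ is small and
nonzero for large $u$. This contradiction shows that $Q$ is odd. The symmetry
of $g$ and $\tilde g$ gives $\overline{Q(\zeta)}=-Q(-\bar\zeta)$, so $Q$ is
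real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and Theorem \ref{thm:unique}]
Since $s\le p$, the inequality $\frac1p+\frac1{2s}\le1$ implies
$p'\le\min(3,2s)$, and the second inequality is strict if the first is. In both
cases of the theorem, \eqref{eq:ends} and \eqref{eq:growth} therefore give
$$\log M_g(r)=o(r^{\min(3,2s)}).$$
The same estimates for $\tilde V$ show that $\tilde g=ge^{iQ}$ satisfies the
bound in Lemma \ref{l:growth}. Hence $\deg Q<3$. As $Q$ is real and odd,
$Q(\zeta)=x_0\zeta$ with $x_0\in\R$. By \eqref{eq:translate} and Lemma
\ref{l:FV}, $\tilde V=V(\cdot-x_0)$. The potentials in Theorem \ref{thm:unique}
lie in $\mcv_2$, so that theorem follows by taking $p=s=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Here we undo the normalization. Let $d=V_--V_+$, and let $G$ belong to the
normalized potential, so that $z=V_++d(u+2+u^{-1})/4$. The functions
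$$E(z)=\tfrac d2\big(G(u)+G(1/u)\big),\qquad D(z)=d^2G(u)G(1/u)$$
are entire in $z$, of order at most $p'/2<1$. The zero set of $D$ is
$\Pi(\mcr)$, with multiplicity. By \eqref{eq:G},
$$D=E^2-Y,\qquad Y(z)=4(z-V_+)(z-V_-).$$
Hadamard's theorem gives $\tilde D=c^2D$ for some $c\in\C^*$, and so
$$(\tilde E-cE)(\tilde E+cE)=\tilde Y-c^2Y.$$
If the right side vanishes identically, then $\tilde V_\pm=V_\pm$. Otherwise
both factors have finitely many zeros and order less than $1$. They are then
polynomials, and so is $E$. By \eqref{eq:G} and Lemma \ref{l:est},
$$E(z)=Y(z)^{1/2}+o(1)=2z-V_+-V_-+o(1),\qquad z\to+\infty.$$
Hence $E=2z-V_+-V_-$ and $D=d^2$, so neither potential has a resonance. By
Theorem \ref{thm:main}(i), each is a translate of the corresponding step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The functions $B$ and $\tilde B$ have the same zeros, have order less than $1$,
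and equal $1$ at the origin. So $\tilde B=B$, and Lemma \ref{l:zeros} gives
$\tilde A=A+cB$. Let $w_0$ be a common resonance with $|w_0|\ge1$, and let
$u_0=w_0^2$. Then $cB(u_0)=0$. If $B(u_0)=0$, then $|u_0|>1$ and
$G(u_0)=G(1/u_0)=0$, contrary to \eqref{eq:G}. Thus $c=0$ and $\tilde G=G$.

For $w\in\overline P$, the order of $F$ at $-w$ is the order of $G$ at $w^2$
minus the order of $F$ at $w$. So the resonances in $-\overline P$ agree as
well, and Theorem \ref{thm:main}(i) applies. The last assertion is proved after
Proposition \ref{p:exist}.
\end{proof}

\section{Potentials with prescribed resonances}

We now reverse the analysis: we choose $g$, solve \eqref{eq:ABid} for $A$, and
factor $A$ to obtain $f$.

Call an entire function $g$ \emph{admissible} if $g(0)=1$,
$\overline{g(\zeta)}=g(-\bar\zeta)$, $g$ has no zeros in $|\zeta|\le1$, and
there is a nondecreasing function $M$ such that
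\begin{equation}\label{eq:adm}
|g(\zeta)|\le C_N(1+|\zeta|)^{-N}e^{M(|\Im\zeta|)}\quad\text{for every }N.
\end{equation}
Define $B$ by \eqref{eq:AB}. The right side of \eqref{eq:ABid} is holomorphic
near $|u|=1$, real for real $u$, and odd under $u\mapsto1/u$. Its Laurent
series shows that it equals $h(u)-h(1/u)$ for a unique $h$ holomorphic near the
closed unit disc with $h(0)=0$, and that $h$ is real on $[-1,1]$.

On the unit circle $\Im h(u)=\Im u/|B(u)|^2$. By the maximum principle,
$\Im h(u)\ge c\Im u$ in the upper half disc for some $c>0$. Therefore
\begin{equation}\label{eq:h}
h'>0\text{ on }[-1,1],\qquad h(u)\notin\R\text{ if }|u|\le1\text{ and }
u\notin\R.
\end{equation}
For $t\in\R$ set
$$A_t(u)=\begin{cases}B(u)\big(t+h(u)\big),&|u|\le1,\\[2pt]
B(u)\big(t+h(1/u)\big)+\dfrac{u-1/u}{B(1/u)},&|u|\ge1.\end{cases}$$
The two expressions agree near the unit circle, so $A_t$ is an entire solution
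of \eqref{eq:ABid}.

We call $(g,t,\tau)$ an \emph{admissible triple} if $g$ is admissible,
\begin{equation}\label{eq:t}
t=0\quad\text{or}\quad t\ge-h(-1),
\end{equation}
and $\tau$ is a finite, possibly empty, sequence $1\le\tau_1<\dots<\tau_n$ with
\begin{equation}\label{eq:tau}
A_t(-\tau_j^2)=0,\qquad(-1)^{j-1}g(-i\tau_j)>0.
\end{equation}
Let $\mcr(g,t,\tau)\subset\C^*$ consist of the reciprocals of the zeros of $g$
and the zeros of $A_t(w^2)$ in $\Im w<0$, except that one copy of each
$-i\tau_j$ is replaced by $i\tau_j$.

\begin{thm}\label{thm:char}
The resonance sets of the real potentials with $V_+=0$, $V_-=1$ and
$V'\in C_c^\infty(\R)$ are exactly the sets $\mcr(g,t,\tau)$, where
$(g,t,\tau)$ is an admissible triple and $g$ is the Fourier transform of a
function in $C_c^\infty(\R)$.
\end{thm}

Existence rests on the following case of the characterization of steplike
scattering data by Egorova, Gladka, Lange and Teschl \cite{eglt}, which extends
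\cite{ck} and is summarized in \cite[Section 2]{emt}. We label $R_\pm$ and
$T_\pm$ as in \cite{eglt}. Let $\Gamma=\partial P$, oriented from left to
right.

\begin{thmb}[\cite{eglt}]
Let $W$ be holomorphic in $P$ and continuous on $\overline P$, and put
$T_\pm=2ir_\pm/W$. Let $R_\pm$ be continuous functions of $r_\pm\in\R$, viewed
on $\Gamma$, and let $\gamma_j^\pm>0$. Assume:
\begin{enumerate}
\item[(a)] $W$ and $R_\pm$ take conjugate values at $w$ and $-\bar w$, and
$T_\pm-1$ and $R_\pm$ are $O(1/w)$ at infinity.
\item[(b)] $R_+=T_+/\overline{T_+}$ on the arc of $\Gamma$, while on
$\Gamma\cap\R$
$$1-|R_\pm|^2=\frac{r_\mp}{r_\pm}|T_\pm|^2,\qquad
\overline{R_\pm}T_\pm+R_\mp\overline{T_\pm}=0.$$
\item[(c)] $W$ has finitely many zeros $w_j$ in $P$. They are simple, lie over
$z<0$, and satisfy $\gamma_j^+\gamma_j^-=(\frac{dW}{dz}(w_j))^{-2}$. The only
possible zero on $\Gamma$ is $w=i$, and then $W\sim i\gamma k$ there with
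$\gamma\in\R\setminus\{0\}$.
\item[(d)] The functions
\begin{align*}
\Omega_+(x)&=\frac1{2\pi}\int_\R R_+e^{ikx}dk+\sum_j\gamma_j^+e^{ik(w_j)x},\\
\Omega_-(x)&=\frac1{2\pi}\int_\R R_-e^{-iqx}dq+\sum_j\gamma_j^-e^{-iq(w_j)x}
+\frac1{4\pi}\int_0^1\frac{|T_+|^2}{|k|}e^{-iqx}dz
\end{align*}
are smooth, and $\Omega_\pm$ and all its derivatives decrease rapidly at
$\pm\infty$.
\end{enumerate}
Then there is a smooth real $V$ with $(1+|x|)(V-V_0)\in L^1$ and
$[\psi_-,\psi_+]=W$ on $\overline P$. Moreover
$V(x)-V_\pm=\mp2\frac d{dx}K_\pm(x,x)$, where $K_\pm(x,\cdot)$ is bounded and
satisfies, for $\pm x'\ge\pm x$,
\begin{equation}\label{eq:march}
K_\pm(x,x')+\Omega_\pm(x+x')\pm\int_x^{\pm\infty}K_\pm(x,\xi)
\Omega_\pm(\xi+x')d\xi=0.
\end{equation}
\end{thmb}

\begin{prop}\label{p:exist}
Let $(g,t,\tau)$ be an admissible triple, with $M$ as in \eqref{eq:adm}. There
is a smooth real $V$ with resonance set $\mcr(g,t,\tau)$ such that, for some
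constants $C$ and $y_0$,
\begin{equation}\label{eq:decay}
|V(x)-V_0(x)|\le Ce^{M(y)-(y-1)|x|}\quad\text{for all }x\ne0,\ y\ge y_0.
\end{equation}
Its Jost function has the factorization $f(w)g(1/w)$, where
$-f(w)f(-w)=A_t(w^2)$.
\end{prop}

\begin{proof}
We begin by constructing $f$. By \eqref{eq:h} and \eqref{eq:t}, $t+h>0$ on
$(0,1]$. Since $B\ge0$ on $[0,\infty)$, it follows that $A_t>0$ on
$(0,\infty)$. In the closed unit disc $A_t$ has no zeros, except for a simple
zero at $0$ if $t=0$ and a simple zero at $-1$ if $t=-h(-1)$. By
\eqref{eq:adm}, $A_t(w^2)=w^2+O(1)$ in horizontal strips. Hence
$$L(w)=\log\frac{A_t(w^2)}{w^2+t^2}$$
is holomorphic in a strip $|\Im w|<2\delta$, even, real on $\R$, and
$O(|w|^{-2})$. For $\Im w>0$ put
$$f_0(w)=(w+it)\exp\Big(\frac1{2\pi i}\int_\R\frac{L(\xi)}{\xi-w}d\xi\Big).$$
Moving the contour to $\Im\xi=-\delta$ continues $f_0$ across $\R$, and shows
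that $f_0(w)=w+O(1)$ for $\Im w\ge0$. As $L$ is even, the Plemelj formula gives
$-f_0(w)f_0(-w)=A_t(w^2)$ on $\R$. This identity extends $f_0$ to an entire
function, whose zeros in $\C^*$ are those of $A_t(w^2)$ in $\Im w<0$. Set
$$f(w)=f_0(w)\prod_{j=1}^n\frac{w-i\tau_j}{w+i\tau_j},\qquad
F(w)=f(w)g(1/w).$$
Then $F$ satisfies \eqref{eq:sym} and \eqref{eq:G}, $F=w+O(1)$ on
$\overline P$, and the zero set of $F$ is $\mcr(g,t,\tau)$.

Next we define scattering data by
$$W=iF,\qquad R_\pm(w)=-\frac{F(\mp1/w)}{F(w)}
=-\frac{f(\mp1/w)g(\mp w)}{F(w)}.$$
The function $R_+$ is regular at $w=i$ even if $F(i)=0$, and $R_-(\pm1)=-1$. So
$R_\pm$ is continuous in $r_\pm\in\R$. Conditions (a) and (b) follow by
substitution from \eqref{eq:sym}, \eqref{eq:G} and the estimates for $F$ and
$g$. At $w_j=i\tau_j$ with $\tau_j>1$, put
\begin{equation}\label{eq:gamma}
c_j=-\frac{F(-1/w_j)}{2k(w_j)}=-\frac{2q(w_j)}{F(1/w_j)},\qquad
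\gamma_j^\pm=c_j^{\pm1}\Big/\frac{dW}{dz}(w_j).
\end{equation}
The two expressions for $c_j$ agree by \eqref{eq:G}. The real function
$f(iy)/i$ is positive for large $y$, and its zeros in $y>0$ are the simple
zeros $\tau_1,\dots,\tau_n$. For $y>1$ we have $g(1/(iy))>0$, and $z$ is a
decreasing function of $y$. Thus $\frac{dW}{dz}(w_j)$ has the sign
$(-1)^{n-j}$, and $c_j$ has the sign of $(-1)^{n+1}g(-i\tau_j)$. Consequently
\begin{equation}\label{eq:sign}
\gamma_j^\pm>0\iff(-1)^{j-1}g(-i\tau_j)>0,
\end{equation}
and these numbers are positive by \eqref{eq:tau}. If $\tau_1=1$, the zero of
$W$ at $i$ is simple, $k$ is a local coordinate there, and $W$ is real for
imaginary $k$. This proves (c).

To verify (d), let $w$ lie on the arc of $\Gamma$ with $k>0$. Then $-1/w$ is
the other point of the arc with the same value of $q$, and by \eqref{eq:sym}
and \eqref{eq:G}
$$R_-(w)-R_-(-1/w)=\frac{4kq}{|F(w)|^2}.$$
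Since $2q\,dq=dz$, the last term in $\Omega_-$ is the integral of
$\frac1{2\pi}R_-e^{-iqx}dq$ over the arc. This form is regular at $w=i$,
because $dq/dw$ vanishes there. By \eqref{eq:gamma}, the residue of
$R_\pm dr_\pm$ at $w_j$ is $i\gamma_j^\pm$. Let
$y_0=1+\max(1,\tau_1,\dots,\tau_n)$. When we push $\Gamma$ upwards, the
residues cancel the sums in $\Omega_\pm$, and we get
$$\Omega_\pm(x)=\frac1{2\pi}\int_{\Im w=y}R_\pm e^{\pm ir_\pm x}dr_\pm,\qquad
y\ge y_0.$$
On this line $|F(w)|\ge c|w|$ and $\Im r_\pm\ge(y-1)/2$. By \eqref{eq:adm},
$\Omega_\pm$ is smooth, and
\begin{equation}\label{eq:Omega}
|\Omega_\pm^{(l)}(x)|\le C_le^{M(y)-(y-1)|x|/2},\qquad\pm x\ge0,
\end{equation}
with $C_l$ independent of $y$. So (d) holds, and the quoted theorem provides
$V$.

It remains to estimate $V$. For $x>0$ let $\eta(x)$ be the sum of the
$L^\infty$ and $L^1$ norms of $|\Omega_+|+|\Omega_+'|$ on $[2x,\infty)$. By
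\eqref{eq:march}, $\kappa_x(v)=K_+(x,x+v)$ satisfies
$$\kappa_x(v)+\int_0^\infty\kappa_x(v')\Omega_+(2x+v+v')dv'=-\Omega_+(2x+v),
\qquad v\ge0.$$
If $\eta(x)\le1/2$, the Neumann series gives $\|\kappa_x\|_\infty\le2\eta(x)$.
Differentiating the equation then gives
$\|\partial_x\kappa_x\|_\infty\le8\eta(x)$, so $|V(x)|\le16\eta(x)$. The
remaining $x>0$ form a bounded set, on which $V$ is bounded. Thus
$|V|\le C\eta$ for all $x>0$, and \eqref{eq:Omega} gives \eqref{eq:decay}
there. The argument for $x<0$ is the same.

In particular $V-V_0$ decays faster than any exponential. Its Jost function is
therefore holomorphic on $\C^*$, and it equals $F$ because the two agree on
$P$.
\end{proof}

Fix an admissible $g$ with $M(y)=\sigma y$; an example is given in Section
\ref{s:count}. Letting $y\to\infty$ in \eqref{eq:decay} shows that
$\supp V'\subset[-\sigma,\sigma]$. Take $\tau$ empty and let $t$ vary. The
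resulting potentials have the same resonances in $\hat Z_{\mix}$ and none in
$\overline P$. No two are translates, since translation does not change $A$.
This completes the proof of Theorem \ref{thm:half}.

\begin{proof}[Proof of Theorem \ref{thm:char}]
The Fourier transform of a function in $C_c^\infty([-\sigma,\sigma])$ satisfies
\eqref{eq:adm} with $M(y)=\sigma y$. So each of the stated sets occurs.

Conversely, let $V'\in C_c^\infty(\R)$, and factor its Jost function as in
\eqref{eq:factor}. By \eqref{eq:ends} and Lemmas \ref{l:est} and
\ref{l:smooth}, $g$ has exponential type and decreases rapidly on $\R$. By the
Paley--Wiener theorem it is the Fourier transform of a function in
$C_c^\infty(\R)$, and it is admissible. Lemma \ref{l:zeros} gives $A=A_t$ with
$t=A(0)\in\R$. Since $A(1)>0$ and $A$ has no zeros in $0<|u|<1$, \eqref{eq:h}
implies \eqref{eq:t}.

Let $i\tau_1,\dots,i\tau_n$ be the zeros of $F$ in $\overline P$, in increasing
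order. If $\tau_j>1$, then $\psi_-=c_j\psi_+$ at $i\tau_j$ by
\eqref{eq:expand}. So by \eqref{eq:Wdot} the numbers in \eqref{eq:gamma} are
$\gamma_j^\pm=\|\psi_\pm\|_{L^2}^{-2}>0$. The sign count leading to
\eqref{eq:sign} applies unchanged and yields \eqref{eq:tau}. If $\tau_1=1$, the
condition $g(-i)>0$ holds automatically. Finally, $\mcr=\mcr(g,t,\tau)$ by
\eqref{eq:AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Normalizing $V_\pm$ changes $\mu$ only by fixed factors. Put $\rho=2s$. The
hypotheses give $2<\rho\le3\le s'$ and $\rho'\ge p$. For any $\rho>1$ there is
an entire function $g_0\not\equiv0$ with
$$|g_0(\xi+iy)|\le C\exp(-c|\xi|^\rho+C|y|^\rho),\qquad c>0.$$
This is the nontriviality of the space $S^{1/\rho'}_{1/\rho}$ of
\cite[Chapter IV]{gs}. After a real translation, $g_0(0)\ne0$. Replacing $g_0$
by $g_0(\zeta)\overline{g_0(-\bar\zeta)}/|g_0(0)|^2$, we may assume that
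$g_0(0)=1$ and $\overline{g_0(\zeta)}=g_0(-\bar\zeta)$.

Let $\tilde g_0(\zeta)=g_0(\zeta)e^{i\zeta^3}$. We have
$|e^{i\zeta^3}|=e^{y^3-3\xi^2y}$ and
$3\xi^2|y|\le\frac c2|\xi|^{2s}+C|y|^{s'}$. Hence
$$|\tilde g_0(\xi+iy)|\le C\exp(-\tfrac c2|\xi|^\rho+C|y|^{s'}).$$
For small $\epsilon>0$, the functions $g(\zeta)=g_0(\epsilon\zeta)$ and
$\tilde g(\zeta)=\tilde g_0(\epsilon\zeta)$ are thus admissible, with
$$M(y)=C_0(\epsilon y)^\rho,\qquad\tilde M(y)=C_0(\epsilon y)^{s'},$$
where $C_0$ is independent of $\epsilon$. They have the same zeros and the same
$B$. Apply Proposition \ref{p:exist} to both, with $t=0$ and $\tau$ empty. We
obtain smooth $V$ and $\tilde V$ with the same resonances. Since
$\tilde g/g=e^{i\epsilon^3\zeta^3}$, \eqref{eq:translate} shows that they are
not translates.

For large $|x|$, take $y=(\mu+3)|x|^{\rho'-1}$ in \eqref{eq:decay}. If
$\epsilon$ is so small that $C_0(\epsilon(\mu+3))^\rho\le1$, we get
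$|V-V_0|\le Ce^{-(\mu+1)|x|^{\rho'}}$, and so $V\in\mcv_{p,\mu}$. In the same
way, $y=(\mu+3)|x|^{s-1}$ gives $\tilde V\in\mcv_{s,\mu}$ for small $\epsilon$.
\end{proof}

Some rate of decay must be imposed on $\tilde V$ even when $V'$ has compact
support. Indeed, if $g$ is admissible with $M(y)=\sigma y$, then
$ge^{i\sin\zeta}$ is admissible with $M(y)=\sigma y+\sinh y$. Proposition
\ref{p:exist} gives a potential which approaches its limits faster than any
exponential and has the same resonances as the one built from $g$, but is not a
translate of it.

\section{The number of resonances on each sheet}\label{s:count}

\begin{proof}[Proof of Theorem \ref{thm:forward}(i)]
We may assume that $[a,b]=[-\sigma,\sigma]$. The function
$$\varphi(\zeta)=\prod_{n\ge1}
\frac{\sin(2^{-n}\sigma\zeta)}{2^{-n}\sigma\zeta}$$
satisfies \eqref{eq:adm} with $M(y)=\sigma y$. Its zeros are $\pm\xi_j$, where
$0<\xi_1\le\xi_2\le\cdots$ and
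$$\#\{j:\xi_j\le R\}=\sum_{n\ge1}\lfloor2^{-n}\sigma R/\pi\rfloor
=\sigma R/\pi+O(\log R).$$
For $J\subset\mathbb N$ put
$$g_J(\zeta)=\frac{\varphi(\zeta+2i)}{\varphi(2i)}
\prod_{j\in J}\frac{(\zeta-2i)^2-\xi_j^2}{(\zeta+2i)^2-\xi_j^2}.$$
Since $\sum\xi_j^{-2}<\infty$, the partial products converge locally uniformly
to an entire function. Its zeros are $\pm\xi_j+2i$ for $j\in J$ and
$\pm\xi_j-2i$ for $j\notin J$. When $J$ is finite, $g_J$ has exponential type
at most $\sigma$, and $|g_J|=|g_\emptyset|$ on $\R$. The Phragm\'en--Lindel\"of
theorem then gives
$$|\zeta^Ng_J(\zeta)|\le e^{\sigma|\Im\zeta|}
\sup_{\xi\in\R}|\xi^Ng_\emptyset(\xi)|,$$
and this bound passes to infinite $J$. So every $g_J$ is admissible with
$M(y)=\sigma y$, and $B$ does not depend on $J$.

Let $V$ be given by Proposition \ref{p:exist} for $g_J$, with $t=0$ and $\tau$
empty. Then $\supp V'\subset[-\sigma,\sigma]$, and neither $\Pi(\mcr)$ nor
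$\mcr\setminus\hat Z_{\mix}$ depends on $J$. Each $j$ contributes two
resonances with $|k|=\xi_j/2+o(1)$. They lie on $\hat Z_{+-}$ if $j\in J$, and
on $\hat Z_{-+}$ otherwise. Therefore
$$N_{\mix}(r)=\frac{4\sigma}\pi r+o(r),\qquad
N_{+-}(r)=2\,\#\Big\{j\in J:j\le\frac{2\sigma r}\pi\Big\}+o(r).$$
By \eqref{eq:count}, the first formula shows that the convex hull of $\supp V'$
is all of $[-\sigma,\sigma]$. To finish, choose $J$ with lower density $\alpha$
and upper density $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}(ii)]
No normalization is needed here. Let $X$ be the set of smooth real $V$ equal to
$V_-$ on $(-\infty,a]$ and to $V_+$ on $[b,\infty)$. It is a complete metric
space in the $C^\infty$ topology. Let $N(r)$ count the resonances with
$|\Pi(z)|\le r^2$ in the closure of $\hat Z_{--}$. By Lemma \ref{l:zeros},
$|N-N_{--}|\le1$. Put
$$U_n=\Big\{V\in X:N(r)<\frac2\pi(b-a)r-nr\delta(r)\text{ for some }r>n\Big\}.$$

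The Jost function depends continuously on $V$, locally uniformly on $\hat Z$.
The number of its zeros in a compact set is therefore upper semicontinuous, and
$U_n$ is open. By \eqref{eq:count}, $U_n$ contains every $V\in X$ with
$\supp V'$ in a shorter interval, so $U_n$ is dense. The same holds with
$\hat Z_{\mix}$ in place of $\hat Z_{--}$. The $V\in X$ for which the convex
hull of $\supp V'$ is $[a,b]$ also form a dense $G_\delta$ set. By Baire's
theorem, some $V$ lies in all of these sets.
\end{proof}

\end{document}
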